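# A Short Proof of Existence and Uniqueness for the Averaging-Principle ODE of the Overloaded X Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Whitt described the fluid behavior of an overloaded X queueing model by a discontinuous ordinary differential equation (ODE) containing a steady-state probability of a fast Markov process. We give a short, self-contained proof of their main theorem, that this ODE has a unique solution. The probability is a ratio of drifts for every queue ratio, rational or not, so the ODE is piecewise affine. Uniqueness follows from one Gronwall estimate, and existence from comparing the leading Taylor coefficients of affine flows. The proof includes the convention that a queue cannot decrease at its lower bound. We show that this convention cannot always be dropped, contrary to an assertion in the original paper, and determine exactly when it can.

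## 1. Introduction

We revisit the main theorem of Perry and Whitt [10], which says that the fluid model of an overloaded X queueing system is well posed. The fluid model is a three-dimensional *ordinary differential equation* (ODE). Because of a stochastic *averaging principle*, its right side contains a steady-state probability $\pi_{1,2}(x)$ of a *fast-time-scale process* (FTSP), whose transition rates depend on the current state $x$.

In the X system, each of two customer classes has its own pool of servers. When class 1 is overloaded, the *fixed-queue-ratio-with-thresholds* (FQR-T) control lends it servers from pool 2, so as to hold the queues in a prescribed linear relation. Perry and Whitt introduced the control in [8] and the ODE in [9]. They analyzed the ODE in [10], and used that analysis for the limit theorems in [11, 12]. Our subject is Theorem 5.2 of [10]; all numbering refers to the arXiv version.

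The proof in [10] takes the queue ratio $r$ to be rational and represents the FTSP as a quasi-birth-and-death process. It differentiates the rate matrix of that process and expands its spectral radius in heavy traffic. It also uses Lyapunov functions to confine the solution to the state space. We know of no later simplification. The proof below needs none of these tools, and has three steps.

First, we compute $\pi_{1,2}$ for all $r>0$. The formula appears in Theorem 6.2(a) of [10] for $r=1$, and it is the weight that Filippov [2] assigns to sliding along a discontinuity surface. Balancing the two drifts of an oscillating random walk [7] is an old idea. We carry it out with exponential test functions, in the spirit of [4].

Second, we choose coordinates in which each discontinuity affects a single coordinate and has a favorable sign. Uniqueness then follows by the classical one-sided Lipschitz argument [2], combined with the monotonicity familiar from reflected equations [13]. See [1, 3] for related treatments of stochastic models with discontinuous drift.

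Third, we construct the solution from four affine ODEs. The theorem asserts differentiability just to the right of *every* time, which is more than an absolutely continuous solution in Filippov's sense provides. We obtain it by selecting the affine ODE according to a first nonzero Taylor coefficient, an idea from the theory of piecewise-affine systems [5, 14]. The cited works are sources of ideas only; no result from them is used.

One point in the statement needs care. In §5 of [10], a queue at its boundary is held there if its derivative would be negative, and Theorem 5.1 of [10] asserts that this never happens. It can happen under the hypotheses of [10], and the ODE without the convention then has no solution in the state space. We therefore prove the theorem with the convention in force. This includes the theorem without the convention in every case where that version is true.

**The paper proceeds as follows.** In §2 we recall the model and the FTSP, in §3 we write down the ODE, and in §4 we state the theorem. In §5 we compute $\pi_{1,2}$, and in §6 we complete the proof. In §7 we determine when the boundary convention is needed.

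## 2. Preliminaries

Class $i$ arrives at rate $\lambda_i$, and its waiting customers abandon at rate $\theta_i$ each. Pool $j$ has size $m_j$, and its servers serve class $i$ at rate $\mu_{i,j}$. All these parameters are positive. The control aims at the relation $q_1=rq_2+\kappa$ between the queue lengths, where $r>0$ and $\kappa\ge0$.

The state is $x\equiv(q_1,q_2,z)$, where $z$ (written $z_{1,2}$ in [10]) is the part of pool 2 that is serving class 1. The state space is
$$\mathbb S\equiv[\kappa,\infty)\times[0,\infty)\times[0,m_2].$$
Pool 2 completes services at total rate
$$c(x)\equiv\mu_{1,2}z+\mu_{2,2}(m_2-z),$$
which is positive on $\mathbb S$.

For fixed $x\in\mathbb S$, the FTSP $\{D(s):s\ge0\}$ is the Markov jump process on $\mathbb R$ with an arbitrary deterministic initial value and the following rates.

| jump | rate when $D>0$ | rate when $D\le0$ |
|---|---|---|
| $+1$ | $\lambda_1$ | $\lambda_1$ |
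| $-1$ | $m_1\mu_{1,1}+\theta_1q_1+c$ | $m_1\mu_{1,1}+\theta_1q_1$ |
| $+r$ | $\theta_2q_2$ | $\theta_2q_2+c$ |
| $-r$ | $\lambda_2$ | $\lambda_2$ |

This is the process in §6.1 of [10], before it is rescaled there to take integer values.

We write $\vee$ and $\wedge$ for maximum and minimum. We use two facts from calculus. Solutions of affine ODEs exist for all time and are real-analytic. A continuous function on an interval is nonincreasing if its right derivative exists and is nonpositive everywhere.

## 3. The ODE

Let $\pi_{1,2}(x)\equiv1$ if $q_1-rq_2>\kappa$, and $\pi_{1,2}(x)\equiv0$ if $q_1-rq_2<\kappa$. On $\mathbb S^b\equiv\{x\in\mathbb S:q_1-rq_2=\kappa\}$, let
$$\pi_{1,2}(x)\equiv\lim_{s\to\infty}P(D(s)>0).\tag{3.1}$$
We show in §5 that the limit exists. Put
$$u(x)\equiv\pi_{1,2}(x)\,c(x)\qquad\text{and}\qquad a\equiv\lambda_1-m_1\mu_{1,1}-\theta_1\kappa .$$
Thus $u$ is the rate at which class 1 enters pool 2. After collecting terms, the vector field (4.2) of [10] is $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, where
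$$\Psi_1=a-\theta_1(q_1-\kappa)-u,\qquad \Psi_2=\lambda_2-\theta_2q_2-(c-u),\qquad \Psi_3=u-\mu_{1,2}z.\tag{3.2}$$

The boundary convention replaces $\Psi_1$ by $\Psi_1\vee0$ when $q_1=\kappa$, and $\Psi_2$ by $\Psi_2\vee0$ when $q_2=0$. We call the resulting field $\hat\Psi$ and study
$$\dot x=\hat\Psi(x),\qquad x(0)=w_0.\tag{3.3}$$
For $\kappa=0$, this is the convention stated in §5 of [10]. For $\kappa>0$, we apply it at $q_1=\kappa$, since that is the boundary of $\mathbb S$.

## 4. The Main Result

We make one assumption throughout.

**Assumption.** $a\ge0$.

In [10], class 1 is overloaded, meaning $\lambda_1>m_1\mu_{1,1}$. Assumption A(I) there then reads
$$a\ge\mu_{1,2}\,[(m_2-\lambda_2/\mu_{2,2})\vee0],\tag{4.1}$$
which implies ours.

**Theorem 4.1 (existence and uniqueness).** *For each $w_0\in\mathbb S$, exactly one function $x:[0,\infty)\to\mathbb S$ with $x(0)=w_0$ has the following properties.*

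*(i) For each $t\ge0$ there is an $\eta(t)>0$ such that $x$ is right-differentiable at $t$, is differentiable on $(t,t+\eta(t))$, and satisfies $\dot x=\hat\Psi(x)$ on $[t,t+\eta(t))$.*

*(ii) The function $x$ is continuous, and differentiable almost everywhere.*

By a *solution on $[0,T)$* we mean a continuous $\mathbb S$-valued function that satisfies (i) for all $t<T$. A solution has right derivative $\hat\Psi(x(t))$ at every $t$. The proof of Theorem 4.1 occupies §5 and §6.

## 5. The Fast-Time-Scale Process

Define the affine function
$$v(x)\equiv\frac{a-\theta_1(q_1-\kappa)-r\,(\lambda_2-\theta_2q_2-c)}{1+r}.$$
By the table in §2, the drifts of the FTSP on $\{D\le0\}$ and on $\{D>0\}$ are, respectively,
$$\delta_-=(1+r)\,v\qquad\text{and}\qquad\delta_+=(1+r)(v-c).$$

**Theorem 5.1 (explicit form of $\pi_{1,2}$).** *For $x\in\mathbb S^b$, the limit (3.1) exists, and*
$$u(x)=0\vee v(x)\wedge c(x).\tag{5.1}$$
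*In particular, $\pi_{1,2}=\delta_-/(\delta_--\delta_+)$ when $\delta_+<0<\delta_-$.*

*Proof.* Let $f(s)\equiv P(D(s)>0)$ and $\bar\pi\equiv(0\vee v\wedge c)/c$. We first show that $\limsup_{s\to\infty} f(s)\le\bar\pi$. If $\delta_+\ge0$, then $\bar\pi=1$ and there is nothing to prove. So let $\delta_+<0$.

The two columns of rates have the same sum $\Lambda$. Hence $D(s)=Y_{N(s)}$, where $N$ is a Poisson process of rate $\Lambda$, independent of the jump chain $Y$. The jumps are bounded, so $M_\epsilon(s)\equiv E e^{\epsilon D(s)}$ is finite, and the series
$$M_\epsilon(s)=\sum_{n\ge0}e^{-\Lambda s}\frac{(\Lambda s)^n}{n!}\,Ee^{\epsilon Y_n}$$
can be differentiated term by term. Doing so, and applying the Cauchy–Schwarz inequality, gives
$$|M_\epsilon'(s)|=\frac1s\,\Big|E\big[(N(s)-\Lambda s)\,e^{\epsilon D(s)}\big]\Big|\le\sqrt{\Lambda M_{2\epsilon}(s)/s}.\tag{5.2}$$

On the other hand, Kolmogorov's forward equation gives
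$$M_\epsilon'(s)=\psi_+\,E[e^{\epsilon D(s)};D(s)>0]+\psi_-\,E[e^{\epsilon D(s)};D(s)\le0].\tag{5.3}$$
Here $\psi_\pm$ is the sum over the four jumps $j$ of $e^{\epsilon j}-1$ times the rate of $j$ in the corresponding column. Thus $\psi_\pm=\epsilon\delta_\pm+O(\epsilon^2)$.

For all small $\epsilon>0$ we have $\psi_+<0$, and (5.3) gives $M_\epsilon'\le\psi_+M_\epsilon+|\psi_--\psi_+|$. So $M_\epsilon$ is bounded for all small $\epsilon>0$. By (5.2), $M_\epsilon'(s)\to0$ as $s\to\infty$ for all small $\epsilon>0$.

Since $e^{\epsilon D}\ge1$ in the first term of (5.3) and $e^{\epsilon D}\le1$ in the second,
$$M_\epsilon'(s)\le\psi_+f(s)+(\psi_-\vee0)(1-f(s)).$$
Letting $s\to\infty$ and then $\epsilon\downarrow0$, we obtain
$$\limsup_{s\to\infty}f(s)\le\lim_{\epsilon\downarrow0}\frac{\psi_-\vee0}{(\psi_-\vee0)-\psi_+}=\frac{\delta_-\vee0}{(\delta_-\vee0)-\delta_+}=\bar\pi .$$

The same argument applies to $-D$, with the events $\{D>0\}$ and $\{D\le0\}$ interchanged and with $c-v$ in place of $v$. It gives $\limsup_{s\to\infty}(1-f(s))\le1-\bar\pi$. Hence $f(s)\to\bar\pi$. ∎

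## 6. Existence and Uniqueness of Solutions

### 6.1. Properties of $\hat\Psi$

We introduce the affine coordinates
$$d\equiv\frac{q_1-\kappa-rq_2}{1+r},\qquad p\equiv\frac{q_1-\kappa+q_2}{1+r},\qquad y\equiv d+z,$$
so that
$$q_1-\kappa=rp+d,\qquad q_2=p-d,\qquad z=y-d.$$
On $\mathbb S$ we have $p\ge0$, with equality exactly when $q_1=\kappa$ and $q_2=0$. Define one more affine function,
$$g(x)\equiv\frac{a-\theta_1(q_1-\kappa)+\lambda_2-\theta_2q_2-c}{1+r}.$$
Substitution in (3.2) gives
$$\Psi_1=rg+(v-u)\qquad\text{and}\qquad\Psi_2=g-(v-u).\tag{6.1}$$
When $q_1=\kappa$ and $q_2=0$, we have $v=a-rg$ and $c-v=\lambda_2-g$. Hence, for every real $z$,
$$d=p=0\ \text{ and }\ g\le0\quad\Longrightarrow\quad0\le v\le c.\tag{6.2}$$

**Lemma 6.1 (the ODE in the new coordinates).** *On $\mathbb S$, the equation $\dot x=\hat\Psi(x)$ is*
$$\dot d=v-u,\qquad\dot p=g+\ell,\qquad\dot y=v-\mu_{1,2}z,\tag{6.3}$$
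*where $\ell(x)\equiv-g(x)$ if $p=0$ and $g<0$, and $\ell(x)\equiv0$ otherwise.*

*Proof.* By (3.2) and (6.1), the equation $\dot x=\Psi(x)$ is (6.3) with $\ell$ omitted. It remains to see where the convention acts.

Suppose that $q_1=\kappa$ and $\Psi_1=a-u<0$. Then $u>0$, so $d\ge0$, which forces $q_2=0$. Thus $d=p=0$, and $u\le v$ by (5.1). By (6.1), $rg\le\Psi_1<0$.

Suppose that $q_2=0$ and $\Psi_2=\lambda_2-(c-u)<0$. Then $u<c$, so $d\le0$, which forces $q_1=\kappa$. Thus $d=p=0$, and $u\ge v$ by (5.1). By (6.1), $g\le\Psi_2<0$.

Conversely, suppose that $p=0$ and $g<0$. Then $u=v$ by (6.2) and (5.1), so $(\Psi_1,\Psi_2)=(rg,g)$. The convention replaces both components by $0$, which amounts to adding $-g$ to $\dot p$. ∎

### 6.2. Uniqueness

Let $\|\cdot\|$ be the Euclidean norm in the coordinates $(d,p,y)$.

**Lemma 6.2 (dependence on the initial value).** *There is a constant $K$ such that any two solutions $x$ and $\tilde x$ on $[0,T)$ satisfy*
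$$\|x(t)-\tilde x(t)\|\le e^{Kt}\,\|x(0)-\tilde x(0)\|,\qquad 0\le t<T.$$

*Proof.* For a function $h$ of the state, write $\Delta h\equiv h(x)-h(\tilde x)$. We have
$$\Delta d\,\Delta\pi_{1,2}\ge0\qquad\text{and}\qquad\Delta p\,\Delta\ell\le0.\tag{6.4}$$
Indeed, if $d(x)>d(\tilde x)$, then $\pi_{1,2}(x)=1$ or $\pi_{1,2}(\tilde x)=0$. If $p(x)>p(\tilde x)$, then $\ell(x)=0\le\ell(\tilde x)$. The reverse cases are symmetric.

Let $V\equiv\|x-\tilde x\|^2$, and note that $\Delta u=c(x)\Delta\pi_{1,2}+\pi_{1,2}(\tilde x)\Delta c$. By (6.3) and (6.4), the right derivative of $V$ satisfies
$$\tfrac12\dot V\le\Delta d\,\big(\Delta v-\pi_{1,2}(\tilde x)\Delta c\big)+\Delta p\,\Delta g+\Delta y\,(\Delta v-\mu_{1,2}\Delta z)\le KV,$$
because $v$, $c$, $g$ and $z$ are affine and $0\le\pi_{1,2}\le1$. Hence $e^{-2Kt}V(t)$ is nonincreasing. ∎

### 6.3. Local Existence

Call a function of time *initially negative* if it is negative on some interval $(0,\epsilon)$. An analytic function that is not initially negative is nonnegative on some interval $[0,\epsilon)$.

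**Lemma 6.3 (persistence of the initial sign).** *Let $F:\mathbb R^3\to\mathbb R^3$ and $\phi:\mathbb R^3\to\mathbb R$ be affine, and let $\xi\in\mathbb R^3$. Suppose that*
$$\dot x=F(x),\qquad\dot{\tilde x}=F(\tilde x)+\phi(\tilde x)\,\xi,\qquad x(0)=\tilde x(0).$$
*If $\phi(x(t))$ is initially negative, then so is $\phi(\tilde x(t))$.*

*Proof.* By analyticity, $\phi(x(t))=-\gamma t^k+O(t^{k+1})$ for some $\gamma>0$ and some integer $k\ge0$. Let $A$ be the linear part of $F+\phi\,\xi$. The difference $h\equiv\tilde x-x$ satisfies $\dot h=Ah+\phi(x)\xi$ and $h(0)=0$, so
$$h(t)=\int_0^te^{A(t-s)}\xi\,\phi(x(s))\,ds=O(t^{k+1}).$$
Therefore $\phi(\tilde x(t))=-\gamma t^k+O(t^{k+1})$ as well. ∎

**Lemma 6.4 (local existence).** *From each $w\in\mathbb S$ there starts an analytic solution on some interval $[0,\epsilon)$.*

*Proof.* Replace $(u,\ell)$ in (6.3) by one of the pairs
$$(v,0),\qquad(c,0),\qquad(0,0),\qquad(v,-g).$$
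This gives four affine ODEs on $\mathbb R^3$. Let $x^0$, $x^+$, $x^-$ and $x^e$ be their respective solutions starting at $w$. The last three vector fields differ from the first by constant vectors multiplied by $c-v$, by $v$ and by $g$, respectively. So Lemma 6.3 applies to each of them.

We choose one of the four paths. All assertions refer to a sufficiently short interval $[0,\epsilon)$.

*Case 1: $d(w)>0$, or $d(w)=0$ and $c-v$ is initially negative along $x^0$.* Choose $x^+$. If $d(w)>0$, then $d$ stays positive. If $d(w)=0$, then $v(w)\ge c(w)$, and Lemma 6.3 gives $\dot d=v-c>0$ along $x^+$ for $t>0$. In both situations $u(w)=c(w)$, and $d>0$ for $t>0$. The equation $\dot q_2=\lambda_2-\theta_2q_2$ keeps $q_2\ge0$, and then $d\ge0$ gives $q_1\ge\kappa$.

*Case 2: $d(w)<0$, or $d(w)=0$ and $v$ is initially negative along $x^0$.* Choose $x^-$, along which $\dot d=v$. As in Case 1, $u(w)=0$, and $d<0$ for $t>0$. The equation $\dot q_1=a-\theta_1(q_1-\kappa)$ keeps $q_1\ge\kappa$, and then $d\le0$ gives $q_2\ge0$.

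*Case 3: $d(w)=p(w)=0$ and $g$ is initially negative along $x^0$.* Choose $x^e$. Along it $d=p=0$, so $q_1=\kappa$ and $q_2=0$. Also $g\le0$ by Lemma 6.3, so $0\le v\le c$ by (6.2).

*Case 4: none of the above.* Choose $x^0$. Along it $d=0$ and $0\le v\le c$. Also $p\ge0$, because either $p(w)>0$ or $\dot p=g\ge0$. Hence $q_1-\kappa=rp\ge0$ and $q_2=p\ge0$.

In every case, the function substituted for $u$ lies between $0$ and $c$ along the chosen path. (In Cases 1 and 2 this holds because $c(w)>0$.) Therefore
$$\dot z\ge-\mu_{1,2}z\qquad\text{and}\qquad\frac{d}{dt}(m_2-z)\ge-\mu_{2,2}(m_2-z).$$
So $z$ remains in $[0,m_2]$, and the path lies in $\mathbb S$.

By the definition of $\pi_{1,2}$ and by (5.1), the function substituted for $u$ equals $u$ along the path. The same is true of $\ell$. In Case 3 this is because $p=0$ and $g\le0$. In the other cases $\dot p=g$ and $p\ge0$, so $g\ge0$ whenever $p=0$, and thus $\ell=0$. By Lemma 6.1, the path is a solution. ∎

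### 6.4. Global Existence and Uniqueness

*Proof of Theorem 4.1.* Uniqueness follows from Lemma 6.2.

Let $T$ be the supremum of the lengths of intervals that carry a solution starting at $w_0$. By Lemma 6.4, $T>0$. By Lemma 6.2, these solutions combine into one solution $x$ on $[0,T)$.

Suppose that $T<\infty$. Since $\hat\Psi_i\le\lambda_i$ for $i=1,2$, the solution is bounded on $[0,T)$. So is its right derivative $\hat\Psi(x)$, and hence $x$ is Lipschitz. It therefore has a limit at $T$, which lies in the closed set $\mathbb S$. Applying Lemma 6.4 at that limit extends $x$ beyond $T$, a contradiction. Thus $T=\infty$.

Finally, consider the times $t$ at which $x$ is not differentiable. Their intervals $(t,t+\eta(t))$ are pairwise disjoint, so there are only countably many such times. This proves (ii). ∎

## 7. Staying in $\mathbb S$

The proof is now complete. This last section compares (3.3) with the *unconstrained* ODE $\dot x=\Psi(x)$, whose solutions are defined as in §4 with $\Psi$ in place of $\hat\Psi$.

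**Theorem 7.1 (when the convention can be dropped).**

*(a) An $\mathbb S$-valued solution of the unconstrained ODE coincides with the solution in Theorem 4.1 that has the same initial value. In particular, it is unique.*

*(b) The unconstrained ODE has an $\mathbb S$-valued solution on $[0,\infty)$ for every $w_0\in\mathbb S$ if and only if*
$$a+\lambda_2\ge m_2\,(\mu_{1,2}\vee\mu_{2,2}).\tag{7.1}$$

*Proof.* (a) A coordinate that never falls below its lower bound has a nonnegative right derivative when it is at that bound. So $\hat\Psi=\Psi$ along the solution, and Lemma 6.2 applies.

(b) When $p=0$, we have $(1+r)g=a+\lambda_2-c$. The maximum of $c$ over $0\le z\le m_2$ is the right side of (7.1). If (7.1) holds, then $\ell\equiv0$, so $\hat\Psi=\Psi$ on $\mathbb S$ and Theorem 4.1 applies. If it fails, some $w_0\in\mathbb S$ has $p=0$ and $g<0$. From that point, the equation $\dot p=g$ makes $p$ negative at once. ∎

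The numerical example in §11.3 of [10] satisfies (7.1). However, the hypotheses of [10] do not imply (7.1).

**Remark 7.1 (a counterexample to Theorem 5.1 of [10] for the unconstrained ODE).** Take any $r$, $\kappa$, $\theta_1$ and $\theta_2$, and let
$$m_1=m_2=\mu_{1,1}=\mu_{2,2}=1,\qquad\mu_{1,2}=\lambda_2=\tfrac12,\qquad\lambda_1=\tfrac{11}{8}+\theta_1\kappa .$$
Then $a=\tfrac38>\tfrac14$, so (4.1) holds strictly. At $w_0=(\kappa,0,0)$, whatever the value of $\pi_{1,2}$,
$$\Psi_1+\Psi_2=\tfrac38+\tfrac12-1=-\tfrac18 .$$
No $\mathbb S$-valued solution of the unconstrained ODE can start there. The argument in §8.4 of [10] does not cover this case: it takes a constant $C$ close to $1$ in a Lyapunov function that was derived for $C>\mu_{2,2}/\mu_{1,2}$.

At such states, one expects servers in pool 2 of the queueing system to become idle. Theorem 4.1 concerns the ODE only, and we do not claim that (3.3) is the fluid limit while the convention is acting.
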